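\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbf Z}
\def\C{\mathbf C}
\def\Sph{\mathbf S}
\def\cC{\mathcal C}
\def\cO{\mathcal O}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Stable homotopy types and Lauricella's $F_C$]
{Stable homotopy types in the fundamental group of the non-singular locus of Lauricella's $F_C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we attach to every finite simplicial complex a pair of loops in the non-singular locus of Lauricella's function $F_C$. In the stable range, two such pairs are conjugate in sufficiently many variables exactly when the complexes are homotopy equivalent. As an application, the monodromy representation of $F_C$ in five or more variables is never faithful. We also prove a version for the discriminant of the Fermat cubic singularity.
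\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and motivation}

Lauricella's series
$$
F_C(a,b;c_1,\dots,c_n;z)=\sum_{m_1,\dots,m_n\geq 0}
\frac{(a,m_1+\cdots+m_n)(b,m_1+\cdots+m_n)}{(c_1,m_1)\cdots(c_n,m_n)\,m_1!\cdots m_n!}
z_1^{m_1}\cdots z_n^{m_n}
$$
satisfies a holonomic system of rank $2^n$, whose non-singular locus is
$$
\overline{Y_n}=\Big\{z\in\C^n \Bigm| \prod_i z_i
\prod_{\epsilon\in\{-1,1\}^n}\big(1-\sum_i\epsilon_i\sqrt{z_i}\big)\neq 0\Big\}
$$
(\cite{HT}). We assume $n\geq 3$ and set $G_n=\pi_1(\overline{Y_n})$. This group is generated by loops $\Gamma_1,\dots,\Gamma_n$ around the coordinate hyperplanes and a loop $\Gamma_0$ around the remaining divisor. Terasoma \cite{T} determined the relations, which had been conjectured in \cite{GK}.

The monodromy representation of $G_n$ is computed in \cite{G}, and its irreducibility and Zariski closure are studied in \cite{GM} and \cite{GKo}. There remains the question of how much of $G_n$ the monodromy sees. For Lauricella's $F_D$, this is the faithfulness problem for the Gassner representation. Mirror symmetry gives a finer question. The system is the GKZ system of the toric Calabi--Yau variety
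$$
X=\text{the total space of }\cO(-1,\dots,-1)^{\oplus 2}\text{ over }Z=(\mathbf P^1)^n,
$$
and one expects $G_n$ to act on $D^b(X)$; see \cite{SV} and \cite{BHH} for the general problem. Actions of this kind are proved to be faithful for braid groups in \cite{KS}, \cite{ST} and for mixed braid groups in \cite{DS}.

We show that the groups $G_n$ contain much more information than either action sees: they encode all finite stable homotopy types. Set $w=\{1,\dots,n-1\}$, and for $\sigma\subset w$ set
$$
g_\sigma=\Big(\prod_{i\in\sigma}\Gamma_i\Big)\Gamma_0\Big(\prod_{i\in\sigma}\Gamma_i\Big)^{-1}.
$$
By a \emph{complex} we mean a non-empty finite simplicial complex $K$ whose vertices are positive integers. We identify $K$ with the set of its non-empty faces, and say that $K$ is a complex \emph{on $w$} if every face is a proper subset of $w$. This holds when $n$ is large. For such a complex we define
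$$
g_K=\prod_{\sigma\in K}g_\sigma,\qquad b_K=g_K\,g_w\,g_K^{-1},\qquad P_n(K)=(\Gamma_0,b_K),
$$
where the faces are ordered from left to right by increasing dimension. Conjugacy of pairs means simultaneous conjugacy, and $\Sigma$ denotes suspension.

\begin{theorem}[Main Theorem, see Propositions \ref{invariance} and \ref{spectrum} and \S\ref{proof of main}]
\label{main}
Let $K$ and $K'$ be complexes.
\begin{enumerate}
\item If $K$ and $K'$ have the same simple homotopy type, then $P_n(K)$ and $P_n(K')$ are conjugate in $G_n$ for all large $n$.
\item If $P_n(K)$ and $P_n(K')$ are conjugate in $G_n$ for one $n$, then $\Sigma^iK$ and $\Sigma^jK'$ are homotopy equivalent for some $i,j\geq 0$.
\item Let $r\geq 2$. Suppose that $K$ and $K'$ are $(r-1)$-connected, of dimension at most $2r-2$, and have non-zero $r$-th homology. Then $P_n(K)$ and $P_n(K')$ are conjugate for large $n$ if and only if $K$ and $K'$ are homotopy equivalent.
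\end{enumerate}
\end{theorem}

Every non-zero finite spectrum is, up to suspension, the suspension spectrum of a complex as in (3). For example, let $\alpha,\beta$ be elements of the $s$-th stable homotopy group of spheres, with $s>0$ and $r\geq s+3$. Then triangulated models of $S^r\cup_\alpha e^{r+s+1}$ and $S^r\cup_\beta e^{r+s+1}$ give conjugate pairs for large $n$ exactly when $\alpha=\pm\beta$.

For the commutator of the pair, the monodromy sees only the Euler characteristic of $K$, and the derived category sees only its homology. For a field $k$, the group $G_n$ acts on $D^b(X_k)$ by line bundles and the spherical twist along $\cO_Z$ (\S\ref{derived section}).

\begin{theorem}[see Propositions \ref{derived} and \ref{monodromy}]
\label{kernels}
Let $K$ be a complex on $w$ and set $c_K=[\Gamma_0,b_K]\in G_n$.
\begin{enumerate}
\item The element $c_K$ has trivial monodromy for all parameters $a,b,c_1,\dots,c_n$ if and only if $\chi(K)=1$.
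\item The element $c_K$ acts trivially on $D^b(X_k)$ if and only if $\widetilde H_*(K;k)=0$.
\end{enumerate}
For $n\geq 5$, the monodromy representation of $F_C$ is not faithful for any value of the parameters. The action on $D^b(X_k)$ is not faithful if $n\geq 7$ and $\operatorname{char}k\neq 2$, or if $n\geq 14$ and $k$ is arbitrary.
\end{theorem}

The construction also applies to the discriminant complement of the singularity $x_1^3+\cdots+x_m^3$. There the condition in Theorem \ref{main} (2) is necessary and sufficient for arbitrary complexes (Theorem \ref{cubic}). We do not decide the faithfulness of the monodromy of $F_C$ for $n=3,4$, or that of the categorical action over $\Z$.

The proof has two parts. Terasoma's relations allow us to carry out Whitehead's elementary collapses inside $G_n$. In the other direction, we let $G_n$ act on a form of $D^b(X)$ over the sphere spectrum, and recover $K$ as a mapping spectrum.

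Several ingredients come from earlier work. Commutators of twists whose homological pairing vanishes were used for the Burau representation by Moody \cite{M} and Bigelow \cite{Bi}, and Bapat and Queffelec \cite{BQ} detect such commutators by spherical objects. The moves in Lemma \ref{removal} are modelled on the removal of weak points from finite spaces \cite{BM}. Lemma \ref{poset} is a spectral form of the computation of Ext groups over incidence algebras \cite{C}. For toric varieties over the sphere spectrum see \cite{BH}, and for the role of the characteristic in categories generated by two spherical objects see \cite{SW}.

\section{Recall of results of Terasoma and Whitehead}

\begin{theorem}[Terasoma \cite{T}]
Set $M(I)=\prod_{i\in I}\Gamma_i$. The following are defining relations of $G_n$:
\begin{gather*}
[\Gamma_i,\Gamma_j]=1,\qquad (\Gamma_0\Gamma_i)^2=(\Gamma_i\Gamma_0)^2\qquad(1\leq i,j\leq n),\\
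[M(I)^{-1}\Gamma_0M(I),\,M(J)^{-1}\Gamma_0M(J)]=1.
\end{gather*}
Here $I,J$ run over the disjoint non-empty subsets of $\{1,\dots,n\}$ with $\#I+\#J\leq n-1$.
\end{theorem}

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. For $v\in\Z^n$, we set $\Gamma^v=\prod_i\Gamma_i^{v_i}$ and $g_v=\Gamma^v\Gamma_0\Gamma^{-v}$. We identify a subset with its indicator vector, so that $g_\emptyset=g_0=\Gamma_0$. Given that $\Gamma_1,\dots,\Gamma_n$ commute, the other relations are equivalent to
\begin{align}
\label{mutation}
&g_v\,g_{v+e_i}\,g_v^{-1}=g_{v-e_i},\\
\label{commutation}
&[g_v,g_{v'}]=1\quad\text{if the set of entries of $v-v'$ is exactly $\{1,0,-1\}$}.
\end{align}

Let $\sigma$ be a face of a complex $K$ which is contained in exactly one other face $\sigma'$. The passage from $K$ to $K-\{\sigma,\sigma'\}$ is called an \emph{elementary collapse}. A cone collapses to its apex. Two complexes have the same \emph{simple homotopy type} if they are connected by a finite sequence of elementary collapses and their inverses. This includes the renaming of vertices. Indeed, if we attach to $K$ the cone with a new apex $i'$ over the closed star of a vertex $i$, the result collapses both to $K$ and to the complex in which $i$ is renamed $i'$.

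\begin{proposition}[Whitehead \cite{W1}, \cite{W2}]
\label{whitehead}
Homotopy equivalent simply connected complexes have the same simple homotopy type.
\end{proposition}

\section{Elements attached to simplicial complexes}
\label{combinatorics}

\subsection{Relations for chains}

\begin{proposition}
\label{chain relations}
The elements $g_\sigma$ $(\sigma\subset w)$ of $G_n$ satisfy the following relations.
\begin{itemize}
\item[(R1)] If neither of $\sigma,\tau$ contains the other, then $g_\sigma$ commutes with $g_\tau$.
\item[(R2)] If $\rho\subsetneq\sigma\subsetneq\tau$, then $g_\rho$ commutes with $g_\sigma g_\tau g_\sigma^{-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
All vectors in this proof have $n$-th entry $0$. Thus (R1) follows from (\ref{commutation}).

For (R2), set $J=\tau-\sigma$, and let $H$ be the subgroup generated by $g_{-I}$ for $\emptyset\neq I\subset J$. For a non-zero vector $v\in\{1,0,-1\}^J$, we set $\hat g_v=g_0g_vg_0^{-1}$ if $v$ has an entry $1$, and $\hat g_v=g_v$ otherwise. We prove $\hat g_v\in H$ by induction on the number of entries equal to $1$.

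If there is no such entry, this is the definition of $H$. Otherwise write $v=v'+e_i$ with $v'_i=0$. If $v'=0$, then $\hat g_v=g_{-e_i}$ by (\ref{mutation}). If $v'\neq 0$, we claim that
$$
\hat g_v=\hat g_{v'}^{-1}\,\hat g_{v'-e_i}\,\hat g_{v'}.
$$
Without hats this is (\ref{mutation}). If $v'$ has an entry $1$, we conjugate that identity by $g_0$. If $v'$ has no entry $1$, then $v$ has entries of both signs, so $\hat g_v=g_v$ by (\ref{commutation}) and the hats change nothing. This completes the induction.

In particular $g_0g_Jg_0^{-1}\in H$. Conjugating by $\Gamma^\sigma$, we see that $g_\sigma g_\tau g_\sigma^{-1}$ lies in the subgroup generated by the $g_v$, where $v$ equals $1$ on $\sigma$, $-1$ on a non-empty subset of $J$, and $0$ elsewhere. Each of these commutes with $g_\rho$ by (\ref{commutation}).
\end{proof}

In the rest of this section we use only (R1) and (R2).

\subsection{Removal of a face}

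Let $\tau\subset w$, and let $P$ be a set of non-empty proper subsets of $\tau$. An ordering of $P$ is \emph{admissible} if each member precedes all members which properly contain it. Let $g_P$ be the product of the $g_\sigma$ $(\sigma\in P)$ in an admissible order. Two admissible orders differ by exchanges of adjacent incomparable members, so $g_P$ is well defined by (R1).

\begin{definition}
We set $b(P,\tau)=g_P\,g_\tau\,g_P^{-1}$. We write $P\sim_\tau P'$ if $b(P,\tau)$ and $b(P',\tau)$ are conjugate by an element which commutes with $g_\emptyset$.
\end{definition}

Thus $b_K=b(K,w)$, and $K\sim_wK'$ means that the pairs attached to $K$ and $K'$ are conjugate. For $\sigma\in P$, we denote by $P_{<\sigma}$ the set of members of $P$ properly contained in $\sigma$.

\begin{lemma}
\label{removal}
Let $\sigma\in P$. We have $P\sim_\tau P-\{\sigma\}$ in each of the following cases.
\begin{enumerate}
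\item Exactly one member $\sigma'$ of $P$ properly contains $\sigma$.
\item The element $y=b(P_{<\sigma},\sigma)$ commutes with $g_\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is an admissible order which ends with $\sigma,\sigma'$. By (R2), $g_\sigma$ commutes with $g_{\sigma'}g_\tau g_{\sigma'}^{-1}$. Hence $b(P,\tau)=b(P-\{\sigma\},\tau)$.

(2) There is an admissible order which lists $P_{<\sigma}$ first, then $\sigma$, and then the set $P'$ of remaining members. We have
$$
g_P=g_{P_{<\sigma}}\,g_\sigma\,g_{P'}=y\,g_{P_{<\sigma}}\,g_{P'}=y\,g_{P-\{\sigma\}}.
$$
Hence $b(P,\tau)=y\,b(P-\{\sigma\},\tau)\,y^{-1}$.
\end{proof}

\subsection{Invariance under collapses}

\begin{proposition}
\label{invariance}
Let $K$ be a complex on a subset $\tau$ of $w$.
\begin{enumerate}
\item If $K'$ is obtained from $K$ by an elementary collapse, then $K\sim_\tau K'$.
\item If $K$ is a cone, then $b(K,\tau)$ commutes with $g_\emptyset$.
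\end{enumerate}
\end{proposition}

\begin{proof}
We prove both statements by induction on $\#\tau$.

(1) Let $K'=K-\{\sigma,\sigma'\}$ with $\sigma'=\sigma\cup\{i\}$, and set $P=K-\{\sigma\}$. By Lemma \ref{removal} (1), we have $K\sim_\tau P$. The set $P_{<\sigma'}$ consists of the proper faces of $\sigma'$ other than $\sigma$. It is a complex on $\sigma'$, and it is a cone with apex $i$. Since $\#\sigma'<\#\tau$, statement (2) applies to it. By Lemma \ref{removal} (2), we have $P\sim_\tau K'$.

(2) The complex $K$ collapses to its apex $\{i\}$. By (1), it is enough to show that $g_{\{i\}}g_\tau g_{\{i\}}^{-1}$ commutes with $g_\emptyset$. This is (R2).
\end{proof}

\section{$F_C$-category}

We use the language of stable $\infty$-categories (\cite{Lu}). The sphere spectrum is denoted by $\Sph$, the smash product by $\otimes$, and the mapping spectrum by $\map$. A \emph{sphere} is a spectrum $\Sigma^j\Sph$ with $j\in\Z$.

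\subsection{Spherical twists}
\label{twists}

Let $M$ be a free abelian group, written multiplicatively, which acts on a stable $\infty$-category $\cC$. For objects $F,F'$, we set
$$
H(F,F')=\bigoplus_{m\in M}\map(mF,F'),
$$
and call the $m$-th summand the part of \emph{weight} $m$. We assume that $H(F,F')$ is always a finite spectrum. For an object $E$, we define an exact functor $T_E$ by
\begin{equation}
\label{twist}
T_EF=\cofib\Big(\bigoplus_{m\in M}\map(mE,F)\otimes mE\longrightarrow F\Big).
\end{equation}

\begin{definition}
An object $E$ is called spherical if
\begin{enumerate}
\item $H(E,E)$ is the sum of a copy of $\Sph$ of weight $1$, generated by the identity, and a sphere of some weight $\kappa\neq 1$, and
\item $T_E$ is fully faithful.
\end{enumerate}
\end{definition}

For a spherical object, $T_E(mE)$ is a suspension of $\kappa mE$. So the essential image of $T_E$ contains every $mE$. By (\ref{twist}) it contains every object, and $T_E$ is an equivalence.

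We need only the action on isomorphism classes. Let $\Aut(\cC)$ be the group of permutations of the isomorphism classes of objects which are induced by exact autoequivalences $\Phi$ with $\Phi(mF)\simeq m\Phi(F)$ for all $m$ and $F$. Such a $\Phi$ preserves $H(F,F')$ together with its weights. For spherical $E$, formula (\ref{twist}) shows that $T_E\in\Aut(\cC)$, that $\Phi E$ is spherical, and that
\begin{equation}
\label{conjugation}
\Phi\,T_E\,\Phi^{-1}=T_{\Phi E},\qquad T_{\Sigma^jmE}=T_E.
\end{equation}

\begin{lemma}
\label{rigidity}
Let $E$ and $E'$ be spherical objects such that $T_E=T_{E'}$ in $\Aut(\cC)$. Then $E\simeq\Sigma^jmE'$ for some $j\in\Z$ and $m\in M$.
\end{lemma}

\begin{proof}
The object $T_{E'}E\simeq T_EE$ is a suspension of $\kappa E$. Since $\kappa^{-1}\neq 1,\kappa$, we have $\map(E,T_{E'}E)=0$. Set $V_m=\map(mE',E)$ and apply $\map(E,-)$ to the definition of $T_{E'}E$. We obtain an equivalence
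$$
\bigoplus_m V_m\otimes\map(E,mE')\xrightarrow{\ \simeq\ }\map(E,E)=\Sph .
$$
As $\Sph$ is indecomposable, exactly one summand is non-zero. For this $m$, the spectrum $V_m$ is invertible, so it is a sphere $\Sigma^j\Sph$. Moreover the identity of $E$ factors through $V_m\otimes mE'=\Sigma^jmE'$. The ring $\pi_0\map(E',E')=\Z$ has no non-trivial idempotent, so the non-zero retract $E$ of $\Sigma^jmE'$ is the whole object.
\end{proof}

\subsection{The category $\cC_n$}

The Cox ring of $X$ has variables $x_i,y_i$ of degree $e_i$ $(1\leq i\leq n)$ and $p_1,p_2$ of degree $-\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. Let $\Lambda$ be the group of Laurent monomials in these variables, ordered by divisibility, and let $M\subset\Lambda$ be the subgroup of degree $0$.

Let $\mathcal D$ be the $\infty$-category of functors $\mu\mapsto F(\mu)$ from the ordered set $\Lambda$ to spectra. Its objects are the $\Lambda$-graded modules over the Cox ring with coefficients in $\Sph$. The group $\Lambda$ acts by $(\lambda F)(\mu)=F(\mu/\lambda)$, and there is a natural map $\lambda'F\to\lambda F$ for $\lambda\leq\lambda'$. Let $R$ be the object with $R(\mu)=\Sph$ for $\mu\geq 1$ and $R(\mu)=0$ otherwise, so that $\map(\lambda R,F)=F(\lambda)$. For a variable $t$, we set $F/t=\cofib(tF\to F)$ and $F[t^{-1}]=\colim_j t^{-j}F$.

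We define the \v Cech functor by
$$
Q_iF=F[x_i^{-1}]\times_{F[x_i^{-1},y_i^{-1}]}F[y_i^{-1}],\qquad Q=Q_1\cdots Q_n .
$$
The functors $Q_i$ are commuting exact localizations. So $Q$ is an exact localization, and it commutes with the action of $\Lambda$. Since $Q_i$ annihilates $F/(x_i,y_i)$, we have
\begin{equation}
\label{koszul}
\cofib(x_iF\oplus y_iF\to F)\simeq\Sigma\,x_iy_iF\qquad\text{if }F\simeq QF.
\end{equation}

\begin{definition}
We set $E=Q(R/(p_1,p_2))$ and $E_v=x^{-v}E$ for $v\in\Z^n$. We define $\cC_n$ as the smallest stable subcategory of $\mathcal D$ containing $\lambda E$ for all $\lambda\in\Lambda$.
\end{definition}

The object $E_v$ corresponds to the sheaf $\cO_Z(v)$. The spectrum $E(\mu)$ vanishes if $\mu$ involves $p_1$ or $p_2$. Otherwise it is a smash product of $n$ factors. The $i$-th factor is $\Sph$ if the exponents of $x_i$ and $y_i$ in $\mu$ are both non-negative, $\Sigma^{-1}\Sph$ if both are negative, and $0$ in the other cases. The spectrum $\map(\lambda E,E)=\map(\lambda R/(p_1,p_2),E)$ is the total fibre of a square with at most one non-zero corner. Therefore
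\begin{equation}
\label{maps}
\map(\lambda E,E)=E(\lambda)\oplus\Sigma^{-1}E(\lambda p_1)\oplus\Sigma^{-1}E(\lambda p_2)\oplus\Sigma^{-2}E(\lambda p_1p_2).
\end{equation}
For $d\in\Z^n$, set $C(d)=\bigoplus_{\deg\mu=d}E(\mu)$. This is a finite sum of spheres, and it vanishes if $d$ has an entry $-1$. Summing (\ref{maps}) over the monomials of degree $d$, we get
$$
H(E_v,E_{v+d})=C(d)\oplus\Sigma^{-1}C(d-\mathbf 1)^{\oplus 2}\oplus\Sigma^{-2}C(d-2\cdot\mathbf 1).
$$
Thus $\cC_n$ satisfies the finiteness assumption of \S\ref{twists}, and we have the following lemma.

\begin{lemma}
\label{homs}
\begin{enumerate}
\item $H(E,E)=\Sph\oplus\Sigma^{-n-2}\Sph$, with weights $1$ and $\kappa=(p_1p_2\prod_ix_iy_i)^{-1}$.
\item If the set of entries of $d$ is $\{1,0,-1\}$, then $H(E_v,E_{v+d})=0$.
\item Suppose that $\deg\lambda$ is the indicator vector of a non-empty proper subset $J$ of $\{1,\dots,n\}$. If $\lambda=\prod_{i\in J}s_i$ with $s_i\in\{x_i,y_i\}$, then $\map(\lambda E,E)$ is $\Sph$, generated by the natural map. Otherwise it is $0$.
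\end{enumerate}
\end{lemma}

Let $k$ be a field. Extension of scalars sends $\mathcal D$ to the derived category of $\Lambda$-graded modules over the Cox ring of $X_k$, and sends $Q$ to the \v Cech complex of the standard affine covering. So an object $F$ of $\cC_n$ gives a torus-equivariant complex $F_k\in D^b(X_k)$ supported on $Z_k$. We have $(E_v)_k=\cO_Z(v)$ and
\begin{equation}
\label{base change}
H(F,F')\otimes k\simeq\RHom_{X_k}(F_k,F'_k).
\end{equation}
It is enough to check this on the generators, where it follows from (\ref{maps}). The weights on the left are the torus weights on the right, and the identification respects composition. Hence $T_E$ becomes the Seidel--Thomas twist along $\cO_Z$.

\begin{proposition}
\label{spherical}
The object $E$ is spherical.
\end{proposition}

\begin{proof}
The first condition is Lemma \ref{homs} (1). The variety $X_k$ is smooth of dimension $n+2$ with trivial canonical bundle. The sheaf $\cO_Z$ has proper support, and $\RHom(\cO_Z,\cO_Z)=k\oplus k[-n-2]$. By \cite[Proposition 2.10]{ST}, the twist along such an object is an autoequivalence of $D^b(X_k)$. Taking the part of weight $1$ in (\ref{base change}), we see that
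$$
\map(F,F')\to\map(T_EF,T_EF')
$$
induces an isomorphism on homology with coefficients in every field. A map of finite spectra with this property is an equivalence.
\end{proof}

\subsection{Group action}

\begin{proposition}
\label{action}
There is a homomorphism $G_n\to\Aut(\cC_n)$ which sends $\Gamma_i$ to $F\mapsto x_i^{-1}F$ for $1\leq i\leq n$, and $\Gamma_0$ to $T_E$. It sends $g_v$ to $T_{E_v}$.
\end{proposition}

\begin{proof}
The images of $\Gamma_1,\dots,\Gamma_n$ commute, and the image of $g_v$ is $T_{E_v}$ by (\ref{conjugation}). By Lemma \ref{homs} (3) and (\ref{koszul}), we have
$$
T_{E_v}E_{v+e_i}=\cofib(x_iE_{v+e_i}\oplus y_iE_{v+e_i}\to E_{v+e_i})\simeq\Sigma\,(y_i/x_i)E_{v-e_i}.
$$
Together with (\ref{conjugation}), this gives (\ref{mutation}). In the situation of (\ref{commutation}), Lemma \ref{homs} (2) gives $T_{E_v}E_{v'}\simeq E_{v'}$. So the two twists commute by (\ref{conjugation}).
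\end{proof}

\subsection{The spectrum attached to a pair}

Let $K$ be a complex on $w$, with faces $\sigma_1,\dots,\sigma_r$ in an admissible order. We set
$$
F_{r+1}=E_w,\qquad F_j=T_{E_{\sigma_j}}F_{j+1},\qquad F_K=F_1 .
$$
Then $F_K$ is spherical, and $b_K$ acts as $T_{F_K}$.

We first make a computation with contravariant functors from the ordered set of subsets of $w$ to spectra. Let $h_\tau$ be the representable functor. Thus $h_\tau(\sigma)=\Sph$ if $\sigma\subset\tau$, and $h_\tau(\sigma)=0$ otherwise.

\begin{lemma}
\label{poset}
Let $U_{r+1}=h_w$, and let $U_j$ be the cofibre of the evaluation map $U_{j+1}(\sigma_j)\otimes h_{\sigma_j}\to U_{j+1}$. Then $U_1(\emptyset)\simeq\Sigma^{\infty}\Sigma K$.
\end{lemma}

\begin{proof}
By construction $U_j(\sigma_j)=0$. For $l<j$ we have $h_{\sigma_l}(\sigma_j)=0$, so the later steps do not change this value. Therefore $U_1$ vanishes on every face of $K$.

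Let $N$ be the fibre of $h_w\to U_1$. It lies in the stable subcategory generated by the $h_\tau$ with $\tau\in K$. For every object $N'$ of this subcategory, the natural map
$$
\colim_{\sigma\in K^{\rm op}}N'(\sigma)\to N'(\emptyset)
$$
is an equivalence, since for $N'=h_\tau$ it is the identity of $\Sph$. On $K$, the functor $N$ agrees with the constant functor $h_w$. The nerve of the ordered set $K$ is its barycentric subdivision. So $N(\emptyset)\simeq\Sigma^\infty K_+$, and the map to $h_w(\emptyset)=\Sph$ is the augmentation. Its cofibre is $\Sigma^\infty\Sigma K$.
\end{proof}

\begin{proposition}
\label{spectrum}
The spectrum $H(E,F_K)$ is the sum of $2^{n-1}$ copies of $\Sigma^\infty\Sigma K$, which lie in distinct weights.
\end{proposition}

\begin{proof}
By a \emph{monomial of type} $\sigma\subset w$, we mean a product $\prod_{i\in w-\sigma}s_i$ with $s_i\in\{x_i,y_i\}$. If $\nu$ is of type $\sigma$, then $\nu E_w=mE_\sigma$ for some $m\in M$. For monomials $\lambda,\nu$ of any types, formula (\ref{maps}) gives
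\begin{equation}
\label{divisibility}
\map(\lambda E_w,\nu E_w)=
\begin{cases}\Sph&\text{if $\nu$ divides $\lambda$},\\0&\text{otherwise}.\end{cases}
\end{equation}
Moreover, Lemma \ref{homs} (2) and (3) give the following.
\begin{itemize}
\item[$(*)$] If $\nu$ is of type $\tau$ and $\tau\not\subset\sigma$, then $\map(mE_\sigma,\nu E_w)=0$ unless $mE_\sigma=\lambda E_w$ with $\lambda$ of type $\sigma$.
\end{itemize}

We claim that $F_j$ lies in the stable subcategory generated by the $\nu E_w$ with $\nu$ of type $\sigma_j,\dots,\sigma_r$ or $w$. Assume this for $F_{j+1}$. None of $\sigma_{j+1},\dots,\sigma_r,w$ is contained in $\sigma_j$. So $(*)$ gives
\begin{equation}
\label{recursion}
F_j=\cofib\Big(\bigoplus_{\lambda\text{ of type }\sigma_j}\map(\lambda E_w,F_{j+1})\otimes\lambda E_w\to F_{j+1}\Big),
\end{equation}
and the claim follows by descending induction. Applying $(*)$ with $\sigma=\emptyset$, we see that $H(E,F_K)$ is the sum of the spectra $\map(sE_w,F_K)$, where $s$ runs over the $2^{n-1}$ monomials of type $\emptyset$. These summands have distinct weights.

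Fix $s$, and let $s_\sigma$ be its unique divisor of type $\sigma$. The natural maps make $\sigma\mapsto s_\sigma E_w$ a functor on the subsets of $w$. We define an exact functor $\Psi$ by $\Psi(F)(\sigma)=\map(s_\sigma E_w,F)$. By (\ref{divisibility}), we have $\Psi(s_\tau E_w)=h_\tau$, and $\Psi(\nu E_w)=0$ for every other monomial $\nu$ of type $\tau$. Applying $\Psi$ to (\ref{recursion}), we find that $\Psi(F_j)$ is the object $U_j$ of Lemma \ref{poset}. Hence $\map(sE_w,F_K)=U_1(\emptyset)\simeq\Sigma^\infty\Sigma K$.
\end{proof}

\section{Conjugacy classes and kernels}

\subsection{Main theorem}
\label{proof of main}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Choose a finite sequence of elementary collapses and their inverses from $K$ to $K'$. If $n$ is large, all its terms are complexes on $w$. Then $K\sim_wK'$ by Proposition \ref{invariance} (1).

(2) Let $\Phi\in\Aut(\cC_n)$ be the image of an element which conjugates $P_n(K)$ to $P_n(K')$. Then $T_{\Phi E}=T_E$ and $T_{\Phi F_K}=T_{F_{K'}}$. By Lemma \ref{rigidity}, the spectrum $H(E,F_K)\simeq H(\Phi E,\Phi F_K)$ agrees with $H(E,F_{K'})$ up to a suspension and a translation of weights. By Proposition \ref{spectrum}, comparison in a single weight gives $\Sigma^\infty K\simeq\Sigma^l\Sigma^\infty K'$ for some $l\in\Z$. Since the complexes are finite, $\Sigma^iK$ is homotopy equivalent to $\Sigma^{i+l}K'$ for large $i$.

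(3) The ``if'' part follows from (1) and Proposition \ref{whitehead}. Conversely, suppose that the pairs are conjugate. In (2) we have $i=j$, because the reduced homology of both complexes begins in degree $r$. By the Freudenthal suspension theorem, the stable equivalence is induced by a map $K\to K'$. This map is a homology isomorphism of simply connected complexes, hence a homotopy equivalence.
\end{proof}

\subsection{Action on the derived category}
\label{derived section}

Let $k$ be a field. For spherical objects of $D^b(X_k)$, the identities (\ref{conjugation}) hold as isomorphisms of functors when $\Phi$ is a composite of spherical twists and tensor products with line bundles (\cite[Lemma 2.11]{ST}). So the proof of Proposition \ref{action} gives a homomorphism from $G_n$ to the group of isomorphism classes of autoequivalences of $D^b(X_k)$, with
$$
\Gamma_i\mapsto-\otimes\cO(e_i),\qquad\Gamma_0\mapsto T_{\cO_Z}.
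$$

\begin{proposition}
\label{derived}
The element $c_K$ acts trivially on $D^b(X_k)$ if and only if $\widetilde H_*(K;k)=0$. In particular, $c_K\neq 1$ in $G_n$ whenever $\widetilde H_*(K;\Z)\neq 0$.
\end{proposition}

\begin{proof}
For spherical objects $A,B$, let $d(A,B)$ be the total dimension of the cohomology of $\RHom(A,B)$. It is symmetric by Serre duality. The exact triangle
$$
\RHom(B,A)\otimes\RHom(A,B)\to\RHom(A,A)\to\RHom(A,T_BA)
$$
shows that
\begin{equation}
\label{growth}
d(A,T_BA)\geq d(A,B)^2-2 .
\end{equation}

Set $A=\cO_Z$ and $B=(F_K)_k$. Then $\Gamma_0$ and $b_K$ act as $T_A$ and $T_B$. By Proposition \ref{spectrum} and (\ref{base change}), we have
$$
d(A,B)=2^{n-1}\dim\widetilde H_*(K;k).
$$
If this is $0$, then $T_AB\simeq B$, and $T_A$ commutes with $T_B$. Otherwise $d(A,B)\geq 4$. Set $A'=T_BA$. Using (\ref{growth}) twice, we get $d(A,A')\geq 14$ and $d(A,T_{A'}A)>2$. On the other hand $d(A,T_AA)=2$. Hence $T_{A'}=T_BT_AT_B^{-1}$ is different from $T_A$.
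\end{proof}

\subsection{Monodromy representation}

We recall the monodromy for generic parameters from \cite[\S 5]{G}. The solution space has a basis $\varphi_I$ $(I\subset\{1,\dots,n\})$ with the following properties. For $1\leq i\leq n$, the element $\Gamma_i$ fixes $\varphi_I$ if $i\notin I$, and multiplies it by a constant $\gamma_i\neq\pm1$ if $i\in I$. The element $\Gamma_0$ acts as a reflection $1+u\otimes f$, where $u=\sum_I\varphi_I$ and $f$ is a non-zero linear form.

\begin{proposition}
\label{monodromy}
If $\chi(K)=1$, then $c_K$ has trivial monodromy for all parameters. If $\chi(K)\neq 1$, then $c_K$ has non-trivial monodromy for generic parameters.
\end{proposition}

\begin{proof}
The principal symbols of the differential equations do not depend on the parameters, and over $\overline{Y_n}$ they have no common zero outside the zero section. The rank is $2^n$ for all parameters (\cite{HT}). So the systems form a vector bundle with a relative connection on $\overline{Y_n}\times\C^{n+2}$, and the monodromy depends holomorphically on the parameters. Thus we may assume that the parameters are generic.

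The element $g_\sigma$ acts as $1+u_\sigma\otimes f_\sigma$, where $u_\sigma=\Gamma^\sigma u$ and $f_\sigma=f\circ\Gamma^{-\sigma}$. Its inverse acts as $1-\delta^{-1}u_\sigma\otimes f_\sigma$, where $\delta=1+f(u)$. The vectors $u_\sigma$ are linearly independent, since they are columns of a tensor product of invertible $2\times 2$ Vandermonde matrices. Two reflections $1+u'\otimes f'$ and $1+u''\otimes f''$ with $u',u''$ independent commute if and only if $f'(u'')=f''(u')=0$.

Set $a(\sigma,\tau)=f_\sigma(u_\tau)$. By (R1), $a(\sigma,\tau)=0$ for incomparable subsets of $w$. By (R2), we have
\begin{equation}
\label{product}
a(\rho,\sigma)a(\sigma,\tau)=-a(\rho,\tau),\qquad a(\tau,\sigma)a(\sigma,\rho)=\delta\,a(\tau,\rho)
\end{equation}
for $\rho\subsetneq\sigma\subsetneq\tau$. We expand the product in $f(g_Ku_w)$. Only the terms indexed by chains $\tau_1\subsetneq\cdots\subsetneq\tau_l$ $(l\geq 0)$ of faces of $K$ survive. By (\ref{product}), such a term is
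$$
a(\emptyset,\tau_1)a(\tau_1,\tau_2)\cdots a(\tau_l,w)=(-1)^la(\emptyset,w).
$$
The chains with $l\geq 1$ are the $(l-1)$-simplices of the barycentric subdivision of $K$. The same computation applies to $g_K^{-1}$, and we obtain
$$
f(g_Ku_w)=(1-\chi(K))\,a(\emptyset,w),\qquad
f_w(g_K^{-1}u)=(1-\chi(K))\,a(w,\emptyset).
$$
The element $b_K$ acts as $1+(g_Ku_w)\otimes(f_w\circ g_K^{-1})$, and $g_Ku_w$ is independent of $u$. So it commutes with the action of $\Gamma_0$ if $\chi(K)=1$.

For the converse, it remains to show $a(\emptyset,w)\neq 0$. By (\ref{product}), this number is $\pm\prod_{i\in w}f(\Gamma_iu)$. By (\ref{mutation}), the vector $\Gamma_0\Gamma_iu$ is proportional to $\Gamma_i^{-1}u$. If $f(\Gamma_iu)=0$, then $\Gamma_i^2u$ is proportional to $u$, which contradicts $\gamma_i^2\neq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernels}]
Statements (1) and (2) are Propositions \ref{monodromy} and \ref{derived}. In each of the following examples, $c_K\neq 1$ by Proposition \ref{derived}.

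Let $K$ be the boundary of the triangle $\{1,2,3\}$ together with the isolated vertex $4$. It is a complex on $w$ for $n\geq 5$, and $\chi(K)=1$. So $c_K$ has trivial monodromy for all parameters.

The triangulation of $\mathbf{RP}^2$ with $6$ vertices is a complex on $w$ for $n\geq 7$. It is acyclic over every field of characteristic different from $2$.

For characteristic $2$, attach a disc to the boundary of a triangle by a map of degree $3$. This space has a triangulation with $3+9+1=13$ vertices, which is a complex on $w$ for $n\geq 14$.
\end{proof}

\section{Cubic singularity}

In this section $w=\{1,\dots,m\}$. Let $B_m$ be the fundamental group of the complement of the discriminant in the versal unfolding of $x_1^3+\cdots+x_m^3$. By L\"onne \cite[Theorem 9.2]{L}, the group $B_m$ is generated by meridians $g_\sigma$ $(\sigma\subset w)$, and its defining relations are (R1) and
\begin{align}
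\label{braid}
&g_\sigma g_\tau g_\sigma=g_\tau g_\sigma g_\tau\qquad(\sigma\subsetneq\tau),\\
\label{triangle}
&g_\rho g_\sigma g_\tau g_\rho=g_\sigma g_\tau g_\rho g_\sigma\qquad(\rho\subsetneq\sigma\subsetneq\tau).
\end{align}
By (\ref{braid}) we have $g_\rho g_\sigma g_\rho^{-1}=g_\sigma^{-1}g_\rho g_\sigma$, so (\ref{triangle}) is equivalent to (R2). Hence the results of \S\ref{combinatorics} apply to $B_m$. The relation (\ref{braid}) gives one more move.

\begin{lemma}
\label{suspension}
Let $K$ be a complex, and let $\Sigma K$ be its join with two new vertices $i,i'$. For large $m$, we have $K\sim_w\Sigma K$ in $B_m$.
\end{lemma}

\begin{proof}
Choose a finite set $V$ which properly contains the vertex set of $K$ and does not contain $i,i'$. Set $\tau=V\cup\{i\}$, $\tau'=V\cup\{i'\}$ and $P=\Sigma K\cup\{\tau,\tau'\}$. The sets $P_{<\tau}$ and $P_{<\tau'}$ are cones over $K$. So $P\sim_w\Sigma K$ by Proposition \ref{invariance} (2) and Lemma \ref{removal} (2). On the other hand, by Lemma \ref{removal} (1) we can remove from $P$ the faces of $\Sigma K$ containing $i$ or $i'$, in order of decreasing dimension. So $P\sim_wK\cup\{\tau,\tau'\}$.

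Set $A=g_\tau g_{\tau'}$ and $t=g_w$. The elements $g_\tau,t,g_{\tau'}$ satisfy the relations of the braid group on four strands, which imply $AtAt=tAtA$. By (\ref{braid}), we have
$$
y:=(g_\tau tg_\tau^{-1})(g_{\tau'}tg_{\tau'}^{-1})=t^{-1}At,
\qquad y^{-1}ty=t^{-1}A^{-1}tAt=AtA^{-1}.
$$
By (R2), $y$ commutes with $g_\emptyset$ and $g_K$. Therefore $b(K\cup\{\tau,\tau'\},w)=y^{-1}b(K,w)y$.
\end{proof}

\begin{theorem}
\label{cubic}
For complexes $K$ and $K'$, the following conditions are equivalent.
\begin{enumerate}
\item The pairs $(g_\emptyset,b(K,w))$ and $(g_\emptyset,b(K',w))$ are conjugate in $B_m$ for all large $m$.
\item They are conjugate in $B_m$ for one $m$.
\item $\Sigma^iK$ and $\Sigma^jK'$ are homotopy equivalent for some $i,j\geq 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3). We may take $i,j\geq 2$, so that the suspensions are simply connected. Then (1) follows from Lemma \ref{suspension} and Propositions \ref{whitehead} and \ref{invariance}. Clearly (1) implies (2). To deduce (3) from (2), we construct a substitute for $\cC_n$.

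Let $\mathcal A$ be the following category enriched in pointed sets. Its objects are the pairs $(\sigma,l)$ with $\sigma\subset w$ and $l\in\Z$. For each inclusion $\sigma\subset\tau$, there is one non-zero morphism $(\sigma,l)\to(\tau,l)$ and one non-zero morphism $(\tau,l)\to(\sigma,l+1)$. There are no other non-zero morphisms. A composite of non-zero morphisms is non-zero whenever there is a non-zero morphism with its source and target. Applying $\Sigma^\infty$ to the morphism sets gives a spectral category. Let $\cC$ be the stable $\infty$-category of modules generated by its representable modules.

An infinite cyclic group $M$, with generator $\kappa$, acts on $\cC$ by $\kappa(\sigma,l)=(\sigma,l-1)$. Let $E_\sigma$ be the module represented by $(\sigma,0)$. The spectrum $H(E_\sigma,E_\tau)$ has a summand $\Sph$ of weight $1$ if $\sigma\subset\tau$, a summand $\Sph$ of weight $\kappa$ if $\tau\subset\sigma$, and no other summand.

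Over a field $k$, the modules over $\mathcal A$ are the graded modules over the trivial extension of the incidence algebra of the subsets of $w$. This is a finite-dimensional symmetric algebra, and $E_\sigma$ becomes a projective module with endomorphism ring $k[\varepsilon]/(\varepsilon^2)$. The twist along such a module is a derived autoequivalence (\cite{RZ}, \cite{Gr}). As in Proposition \ref{spherical}, it follows that $E_\sigma$ is spherical.

We check that the twists $T_\sigma=T_{E_\sigma}$ satisfy the relations of $B_m$, using (\ref{conjugation}) in each case.
\begin{itemize}
\item For incomparable $\sigma,\tau$, we have $H(E_\sigma,E_\tau)=0$. This gives (R1).
\item For $\rho\subsetneq\sigma\subsetneq\tau$, we have $T_\sigma E_\tau=\cofib(E_\sigma\to E_\tau)$, so $H(E_\rho,T_\sigma E_\tau)=0$. This gives (R2).
\item For $\sigma\subsetneq\tau$, set $F=T_\tau E_\sigma=\cofib(\kappa E_\tau\to E_\sigma)$. The spectrum $H(E_\sigma,\kappa E_\tau)$ maps isomorphically to the part of weight $\kappa$ of $H(E_\sigma,E_\sigma)$. So $H(E_\sigma,F)=\Sph$, generated by the map $E_\sigma\to F$, and $T_\sigma T_\tau E_\sigma\simeq\Sigma\kappa E_\tau$. This gives (\ref{braid}).
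\end{itemize}
Thus we have a homomorphism $B_m\to\Aut(\cC)$.

Define $F_j$ and $F_K$ as before. If $\tau\not\subset\sigma$, then $H(E_\sigma,E_\tau)$ is concentrated in weight $1$. By descending induction, $F_j$ lies in the stable subcategory generated by $E_{\sigma_j},\dots,E_{\sigma_r},E_w$, and it is the cofibre of $\map(E_{\sigma_j},F_{j+1})\otimes E_{\sigma_j}\to F_{j+1}$. We apply Lemma \ref{poset} to the functors $\sigma\mapsto\map(E_\sigma,F_j)$. It shows that $H(E_\emptyset,F_K)\simeq\Sigma^\infty\Sigma K$. Now (3) follows from Lemma \ref{rigidity}, as in the proof of Theorem \ref{main} (2).
\end{proof}

\end{document}
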